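\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Interval packings and squarefree powers]{Interval Packings, $t$-Young Complexes and Squarefree Powers of Path Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Navarra, Qureshi and Veer: the formula for the projective dimension of the squarefree powers of $t$-path ideals of path graphs, and the fact that $t$-Young complexes are contractible or homotopy equivalent to wedges of spheres. Both follow from one splitting lemma for complexes defined by packings of intervals. The lemma shows that the multigraded Betti numbers of these squarefree powers count certain tilings. The projective dimension is then read off from the largest weight of a tiling.
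\end{abstract}

\maketitle

\section*{Introduction}

Let $R=K[x_1,\dots,x_n]$ be a polynomial ring over a field. The $t$-path ideal $I_{n,t}$ of the path on $n$ vertices, introduced in \cite{CN}, is generated by the products of $t$ consecutive variables. Its $k$-th squarefree power $I_{n,t}^{[k]}$ is generated by the products of $k$ such monomials with pairwise disjoint supports, and is nonzero exactly when $kt\le n$. For $k=1$, the projective dimension was found in \cite{HVT} and the graded Betti numbers in \cite{AF}. The depth for $t=2$ was computed in \cite{CFL}, and the regularity for all $k$ and $t$ in \cite{KNQ}. Navarra, Qureshi and Veer \cite[Theorem 4.1]{NQV} determined the projective dimension in general.

\begin{Theorem}[Theorem \ref{thm:pd}]
Let $k,t\ge1$ and $n\ge kt$, and let $d\in\{0,\dots,t\}$ be the remainder of $n$ modulo $t+1$. Then
\[
\pd\bigl(R/I_{n,t}^{[k]}\bigr)=
\begin{cases}
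n-kt+1 & \text{if } n\le k(t+1);\\[0.4em]
\dfrac{2(n-d)}{t+1}-k+1 & \text{if } n>k(t+1) \text{ and } d<t;\\[0.8em]
\dfrac{2(n+1)}{t+1}-k & \text{if } n>k(t+1) \text{ and } d=t.
\end{cases}
\]
\end{Theorem}

To prove it, they attached to each partition $\lambda$ a simplicial complex $\Delta_t^\lambda$, the $t$-Young complex. Rectangular partitions give the Alexander duals of the Stanley--Reisner complexes of the ideals $I_{n,t}^{[k]}$. Their main topological result \cite[Theorem 2.5]{NQV} is the following.

\begin{Theorem}[Theorem \ref{thm:young}]
For every $t\ge1$ and every partition $\lambda$, the complex $\Delta_t^\lambda$ is contractible or homotopy equivalent to a wedge of spheres.
\end{Theorem}

In \cite{NQV}, the second theorem rests on two recursions, each obtained by deleting a string of vertices from the Young diagram. These give the lower bound for the projective dimension. The upper bound is a separate argument, which uses exact sequences, four numerical lemmas and the case $k=1$ from \cite{HVT}.

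We work instead with a larger class of complexes, whose faces are the sets that leave room for $k$ disjoint intervals chosen from prescribed families. The intervals may have any lengths, and the ground set may have gaps. In this class, removing the leftmost interval gives a single two-term recursion (Lemma \ref{lem:split}), and the second theorem follows by induction. Since gaps are allowed, the same recursion computes every multigraded Betti number.

\begin{Theorem}[Corollary \ref{cor:betti}]
For $V\subseteq[n]$, the Betti number $\beta_{i,V}(I_{n,t}^{[k]})$ is the number of $k$-tilings of $V$ of weight $i+k$, in the sense of Definition \ref{def:tiling}.
\end{Theorem}

Both bounds for the projective dimension now come from an elementary count, for all $t\ge 1$ at once. The only outside results used are Hochster's formula and two basic facts about quotients of CW complexes. We do not revisit the results of \cite{NQV} on vertex decomposability and Krull dimension.

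The splitting lemma has several antecedents. Jacques and Katzman \cite{JK} decomposed Alexander duals at a leaf to compute the Betti numbers of forests. Crupi, Ficarra and Lax \cite{CFL} obtained Betti splittings at a leaf for squarefree powers of edge ideals of forests. Splitting off a suspension by placing a link inside a cone is the method of Marietti and Testa \cite{MT}, and it is also used in \cite{NQV}. What we add is a class of complexes in which this step can be repeated, and the resulting tiling model.

Section \ref{sec:prelim} recalls the two tools. Section \ref{sec:young} proves the splitting lemma and applies it to $t$-Young complexes. Section \ref{sec:tilings} introduces tilings and recovers the explicit homotopy type in the rectangular case. Section \ref{sec:pd} computes the projective dimension.

\section{Preliminaries}\label{sec:prelim}

An \emph{interval} is a nonempty set $[a,b]=\{a,a+1,\dots,b\}$ of integers, and a \emph{$t$-interval} is an interval with $t$ elements. We write $[n]=[1,n]$, and $A<B$ if $\max A<\min B$.

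\subsection*{Combinatorial topology}
We distinguish the void complex, which has no faces, from $S^{-1}=\{\emptyset\}$. We write $\Sigma$ for suspension, so that $\Sigma S^{-1}=S^0$. The empty wedge is a point. A nonvoid complex $C$ is a \emph{cone} with apex $v$ if $F\cup\{v\}\in C$ for all $F\in C$. Cones are contractible. We put
\[
b_i(\Delta)=\dim_K\widetilde H_{i-1}(\Delta;K).
\]
These numbers all vanish if $\Delta$ is void or a cone.

\begin{Lemma}\label{lem:glue}
Let $\Delta=D\cup C$, where $C$ is a cone, and let $L=D\cap C$. If $L$ lies in a cone contained in $D$, then $\Delta\simeq D\vee\Sigma L$.
\end{Lemma}

\begin{proof}
If $L=\{\emptyset\}$, then $\Delta$ is the disjoint union of $D$ and a contractible space, so $\Delta\simeq D\vee S^0$. Otherwise $\Delta\simeq\Delta/C=D/L\simeq D\vee\Sigma L$. The first equivalence holds because $C$ is contractible, and the second because the inclusion $L\subseteq D$ is null-homotopic \cite[Proposition 0.17 and Example 0.14]{Hat}.
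\end{proof}

\subsection*{Commutative algebra}
For $V\subseteq[n]$ let $x_V=\prod_{j\in V}x_j$. The multigraded Betti numbers of a squarefree monomial ideal $I\subseteq R$ vanish outside squarefree degrees. In the degree of $x_V$ they are given by Hochster's formula \cite[Theorem 1.34 and Corollary 1.40]{MS}:
\begin{equation}\label{eq:hochster}
\beta_{i,V}(I)=b_i\bigl(\{F\subseteq V: x_{V\setminus F}\in I\}\bigr).
\end{equation}

\section{Packing complexes and $t$-Young complexes}\label{sec:young}

Let $V$ be a finite set of integers, let $k\ge0$, and let $\A_1,\dots,\A_k$ be families of intervals. A \emph{packing} is a sequence $A_1<\dots<A_k$ with $A_i\in\A_i$ and $A_i\subseteq V$. A set \emph{avoids} the packing if it is disjoint from every $A_i$. The \emph{packing complex} is
\[
\Delta(V;\A_1,\dots,\A_k)=\{F\subseteq V: F\text{ avoids some packing}\}.
\]
For $k=0$ it consists of all subsets of $V$.

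The complex does not change if we discard the members of $\A_1$ not contained in $V$, and then keep only the inclusion-minimal members. We call the resulting family \emph{reduced}.

\begin{Lemma}\label{lem:split}
Let $\Delta=\Delta(V;\A_1,\dots,\A_k)$, where $k\ge1$, $V\ne\emptyset$ and $\A_1$ is reduced. Let $v=\min V$.
\begin{enumerate}
\item If no member of $\A_1$ contains $v$, then $\Delta$ is void or a cone.
\item If $v\in J\in\A_1$, put $\A_1'=\{A\setminus J: A\in\A_1,\ A\ne J\}$ and
\[
D=\Delta(V\setminus J;\A_2,\dots,\A_k),\qquad
L=\Delta(V\setminus J;\A_1',\A_2,\dots,\A_k).
\]
Then $\Delta=D$ if $L$ is void, and $\Delta\simeq D\vee\Sigma L$ otherwise. In both cases $b_i(\Delta)=b_i(D)+b_{i-1}(L)$ for all $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Only the first interval of a packing can contain the least element of the ground set. So in (1), adding $v$ to a face gives a face.

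In (2), $J$ is an initial segment of $V$. Any other $A\in\A_1$ neither contains $J$ nor is contained in it. Hence $v\notin A$, and $A\setminus J$ is an interval with the same maximum as $A$.

The subsets of $V$ that avoid a packing with $A_1=J$ form the complex $D$. Those that avoid a packing with $A_1\ne J$ form a complex $C$, which is void or a cone with apex $v$. Thus $\Delta=D\cup C$. A subset of $V\setminus J$ is disjoint from $A_1$ if and only if it is disjoint from $A_1\setminus J$. Therefore
\[
L=\{F\in C: F\cap J=\emptyset\}.
\]
Forgetting the first interval of a packing shows that $L\subseteq D$, so $D\cap C=L$.

If $L$ is void, then so is $C$, and $\Delta=D$. Otherwise $V\setminus J\ne\emptyset$, and we let $w=\min(V\setminus J)$. In a packing for $L$, only the first interval can contain $w$. Forgetting that interval shows that $F\cup\{w\}\in D$ for every $F\in L$. So $L$ lies in a cone contained in $D$, and Lemma \ref{lem:glue} applies.
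\end{proof}

\begin{Corollary}\label{cor:wedge}
Every connected component of a packing complex is homotopy equivalent to a possibly empty wedge of spheres.
\end{Corollary}

\begin{proof}
This property is preserved by suspensions and wedges. It holds if $k=0$ or $V=\emptyset$, since the complex is then a simplex, $\{\emptyset\}$ or void. The general case follows from Lemma \ref{lem:split} by induction on $|V|$.
\end{proof}

We now recall the definition from \cite{NQV}. Let $t\ge1$ and let $\lambda=(\lambda_1\ge\dots\ge\lambda_r\geq 1)$ be a partition. Write $j+(r-i)t$ in the cell in row $i$ and column $j$ of its Young diagram. The facets of the \emph{$t$-Young complex} $\Delta_t^\lambda$ are the sets $\{a_1<\dots<a_{\lambda_1}\}$ such that $a_j$ occurs in column $j$ for every $j$.

\begin{Proposition}\label{prop:young}
Let $k=r-1$ and $n=kt+\lambda_1$. For $1\le i\le k$, let $\A_i$ be the family of $t$-intervals contained in $[1,\,it+\lambda_{r+1-i}]$. Then $\Delta_t^\lambda=\Delta([n];\A_1,\dots,\A_k)$.
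\end{Proposition}

\begin{proof}
Put $s=\lambda_1$. The complement in $[n]$ of a set $F=\{a_1<\dots<a_s\}$ is a union of $t$-intervals $A_1<\dots<A_k$ exactly when
\[
a_j=j+c_jt\quad\text{for integers}\quad 0\le c_1\le\dots\le c_s\le k.
\]
Here $c_j$ is the number of these intervals to the left of $a_j$.

Column $j$ consists of the numbers $j+ct$ with $0\le c\le k$ and $j\le\lambda_{r-c}$. So the facets of $\Delta_t^\lambda$ are the sets $F$ of the above form with $j\le\lambda_{r-c_j}$ for all $j$. As $\lambda$ is weakly decreasing, this says that $j\le\lambda_{r+1-i}$ whenever $c_j<i\le k$. The indices $j$ with $c_j<i$ are those with $a_j$ to the left of $A_i$, namely $j\le\max A_i-it$. The condition is therefore $\max A_i\le it+\lambda_{r+1-i}$ for all $i$, that is, $A_i\in\A_i$.
\end{proof}

\begin{Theorem}\label{thm:young}
Every $t$-Young complex is contractible or homotopy equivalent to a wedge of spheres.
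\end{Theorem}

\begin{proof}
If $\lambda_1=1$, the complex consists of $r$ points. If $\lambda_1\ge2$, replacing the largest element of any facet by $n=(r-1)t+\lambda_1$ gives a facet that meets the original one. Hence $\Delta_t^\lambda$ is connected, and we conclude by Proposition \ref{prop:young} and Corollary \ref{cor:wedge}.
\end{proof}

\section{From packings to tilings}\label{sec:tilings}

Fix $t\ge1$, and let $\Delta_k(V)$ be the packing complex in which each of $\A_1,\dots,\A_k$ is the family of all $t$-intervals. For $V\subseteq[n]$ and $k\geq 1$ we have
\begin{equation}\label{eq:koszul}
\Delta_k(V)=\{F\subseteq V: x_{V\setminus F}\in I_{n,t}^{[k]}\}.
\end{equation}
In particular, $\Delta_k([n])$ is the Alexander dual of the Stanley--Reisner complex of $I_{n,t}^{[k]}$, denoted by $\Delta_{n,t}^{[k]}$ in \cite{NQV}.

\begin{Definition}\label{def:tiling}
A \emph{$k$-tiling} of $V$ is a partition of $V$ into $t$-intervals (\emph{short tiles}) and $(t+1)$-intervals (\emph{long tiles}), with exactly $k$ tiles \emph{marked}, such that
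\begin{enumerate}
\item[(a)] the rightmost tile, if there is one, is marked;
\item[(b)] if $T$ is an unmarked short tile, then $\max T+1\notin V$.
\end{enumerate}
Its \emph{weight} is the number of short tiles plus twice the number of long tiles.
\end{Definition}

\begin{Example}
Let $t=k=2$, and underline the marked tiles. The set $[7]$ has two $2$-tilings, $123\,|\,\underline{45}\,|\,\underline{67}$ and $\underline{12}\,|\,345\,|\,\underline{67}$, both of weight $4$. The set $[7]\setminus\{3\}$ has only one, $12\,|\,\underline{45}\,|\,\underline{67}$, of weight $3$.
\end{Example}

\begin{Proposition}\label{prop:tilings}
For all $i$, $k$ and $V$, the number $b_i(k,V):=b_i(\Delta_k(V))$ equals the number of $k$-tilings of $V$ of weight $i+k$.
\end{Proposition}

\begin{proof}
We use induction on $|V|$. If $k=0$ and $V=\emptyset$, the complex is $S^{-1}$ and the only tiling is the empty one. If just one of these two conditions holds, the complex is a simplex or void, and there is no tiling.

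Now let $k\ge1$, $v=\min V$ and $J=[v,v+t-1]$. If $J\not\subseteq V$, there is no tiling, and every $b_i(k,V)$ vanishes by Lemma \ref{lem:split}(1). So assume that $J\subseteq V$, and put $u=v+t$, $V'=V\setminus J$ and $V''=V'\setminus\{u\}$. We apply Lemma \ref{lem:split}(2), in which $D=\Delta_{k-1}(V')$. Note that every $t$-interval in $V$ that meets $J$, other than $J$ itself, contains $u$.

If $u\notin V$, it follows that $L=\Delta_k(V')$, and so
\begin{equation}\label{eq:gap}
b_i(k,V)=b_i(k-1,V')+b_{i-1}(k,V').
\end{equation}
If $u\in V$, then reducing $\A_1'$ leaves $\{u\}=[v+1,u]\setminus J$ and the $t$-intervals in $V''$. Applying Lemma \ref{lem:split}(2) again, to $L$ and the interval $\{u\}$, gives
\begin{equation}\label{eq:nogap}
b_i(k,V)=b_i(k-1,V')+b_{i-1}(k-1,V'')+b_{i-2}(k,V'').
\end{equation}

The numbers of tilings satisfy the same recursions, as one sees by removing the leftmost tile. If $u\notin V$, this tile is marked short or unmarked short, which gives the two terms of \eqref{eq:gap}. If $u\in V$, it is marked short, marked long or unmarked long, which gives the three terms of \eqref{eq:nogap}.
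\end{proof}

For $V=[n]$, recursion \eqref{eq:nogap} is the homological form of \cite[Corollary 3.3]{NQV}. Counting the tilings of $[n]$ gives the formula obtained in \cite[Theorem 3.6]{NQV} by generating functions.

\begin{Theorem}\label{thm:formula}
Let $k,t\ge1$ and $s=n-kt\geq 1$. Then
\[
\Delta_k([n])\simeq\bigvee_{q=0}^{\lfloor s/(t+1)\rfloor}\ \bigvee_{\binom{k+q-1}{q}\binom{k}{s-(t+1)q}}S^{s-(t-1)q-1}.
\]
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:young}, $\Delta_k([n])=\Delta_t^\lambda$ for $\lambda=(s,\dots,s)$ with $k+1$ parts. By Theorem \ref{thm:young}, it suffices to compute its homology.

In a $k$-tiling of $[n]$, conditions (a) and (b) force all unmarked tiles to be long. If there are $q$ of them, then exactly $s-(t+1)q$ of the marked tiles are long, and the weight is $k+s-(t-1)q$. There are $\binom{k}{s-(t+1)q}$ ways to choose which marked tiles are long, and $\binom{k+q-1}{q}$ ways to interleave the unmarked tiles so that the last tile is marked. Now apply Proposition \ref{prop:tilings}.
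\end{proof}

\section{Betti numbers and projective dimension}\label{sec:pd}

Combining \eqref{eq:hochster} and \eqref{eq:koszul} with Proposition \ref{prop:tilings} gives all the Betti numbers.

\begin{Corollary}\label{cor:betti}
For $k,t\ge1$ and $V\subseteq[n]$, the Betti number $\beta_{i,V}(I_{n,t}^{[k]})$ is the number of $k$-tilings of $V$ of weight $i+k$. In particular, it does not depend on $K$.
\end{Corollary}

\begin{Theorem}\label{thm:pd}
Let $k,t\ge1$ and $n\ge kt$. Write $n=m(t+1)+d$ with $0\le d\le t$. Then
\[
\pd\bigl(R/I_{n,t}^{[k]}\bigr)=
\begin{cases}
n-kt+1 & \text{if } n\le k(t+1);\\
2m-k+1 & \text{if } n>k(t+1) \text{ and } d<t;\\
2m-k+2 & \text{if } n>k(t+1) \text{ and } d=t.
\end{cases}
\]
\end{Theorem}

\begin{proof}
By Corollary \ref{cor:betti}, $\pd(R/I_{n,t}^{[k]})=\omega-k+1$, where $\omega$ is the largest weight of a $k$-tiling of a subset of $[n]$.

\smallskip
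\noindent\textbf{Case 1:} $n\le k(t+1)$. The size of a tile exceeds its contribution to the weight by $t-1$, and there are at least $k$ tiles. Hence $\omega\le n-k(t-1)$. Equality is attained by covering $[n]$ with $n-kt$ long tiles and $k(t+1)-n$ short tiles, all marked.

\smallskip
\noindent\textbf{Case 2:} $n>k(t+1)$. Let $E$ be the set of elements of $[n]$ congruent to $0$ or $t$ modulo $t+1$. Then $|E|=2m$ if $d<t$, and $|E|=2m+1$ if $d=t$. A long tile contains two elements of $E$ and a short tile contains at least one, so $\omega\le|E|$. To attain equality, cover $[m(t+1)]$ with $m$ long tiles, append one short tile if $d=t$, and mark the last $k$ tiles. This is possible because $m\ge k$.
\end{proof}

Substituting $m=(n-d)/(t+1)$ gives the form stated in the Introduction.

\begin{Remark}
The tilings also give the regularity, first computed in \cite{KNQ}. A $k$-tiling of $V$ of weight $i+k$ with $q$ unmarked tiles has $|V|-i=kt+(t-1)q$. Each unmarked tile occupies $t+1$ positions of $[n]$, if we count the gap that follows a short one. Thus $kt+q(t+1)\le n$. Every such $q$ occurs, as one sees by taking $q$ unmarked long tiles followed by $k$ marked short ones. Therefore, for $n\ge kt$,
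\[
\reg I_{n,t}^{[k]}=kt+(t-1)\left\lfloor\frac{n-kt}{t+1}\right\rfloor.
\]
\end{Remark}

\end{document}
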